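\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\Sg}{\Sigma}
\newcommand{\Lm}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Jb}{{}^{\#}\tilde{\mathcal J}_b(\Sg)}
\newcommand{\Hsc}{\mathcal H_b^{s,c}(2n)}

\title{Comparison of boundary conditions and multiplicity of brake orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
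We give a short, self-contained proof of the theorem of C.~Liu and D.~Zhang that a $C^2$ compact strictly convex hypersurface in $\R^{2n}$ which is reversible and symmetric about the origin carries at least $n$ geometrically distinct brake orbits. This contains their earlier bound $[\frac n2]+1$. The same argument shows that every nondegenerate pair of asymmetric brake orbits raises the bound by one, which contains their theorem for the nondegenerate case. The central index estimate, previously obtained from normal forms of symplectic matrices, is deduced from an inclusion between two spaces of test functions. No Maslov-type index theory is used.
\end{abstract}

\section{Introduction}

This paper has two parts. In the first we prove an inequality and a recurrence property for the Morse indices of one quadratic form under different boundary conditions. In the second we use them to count brake orbits on a convex energy hypersurface.

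\subsection{Main results on brake orbits}

Put
\[
J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix},\qquad
N=\begin{pmatrix}-I_n&0\\ 0&I_n\end{pmatrix},\qquad
L=\ker(N-I_{2n})=\{0\}\times\R^n .
\]
Let $\Hsc$ be the set of compact $C^2$ hypersurfaces $\Sg\subset\R^{2n}$ which bound a convex body, have nowhere vanishing Gaussian curvature, and satisfy $N\Sg=\Sg=-\Sg$. For such a $\Sg$ let $H$ be the square of the gauge function of the body. Then $H$ is $2$-homogeneous, $H(Nx)=H(x)=H(-x)$, and $H$ is $C^2$ with positive definite Hessian away from $0$. A \emph{brake orbit} on $\Sg$ is a solution $x:\R\to\Sg$ of
\begin{equation}\label{eq:brake}
\dot x=JH'(x),\qquad x(-t)=Nx(t),\qquad x(t+\tau)=x(t)
\end{equation}
for some $\tau>0$. Brake orbits with different images are \emph{geometrically distinct}, and $\Jb$ denotes the number of images.

\begin{definition}
A brake orbit $x$ with minimal period $\tau$ is \emph{symmetric} if $x(\R)=-x(\R)$. It is \emph{nondegenerate} if $1$ has algebraic multiplicity two as an eigenvalue of the time-$\tau$ map of $\dot z=JH''(x(t))z$. Asymmetric orbits come in pairs $\pm x(\R)$. We write $\mathfrak A(\Sg)$ for the number of these pairs and $\mathfrak A_0(\Sg)$ for the number of nondegenerate ones.
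\end{definition}

These notions do not depend on the Hamiltonian used to describe $\Sg$; for the Floquet multipliers see \cite[Proposition I.6.13]{Ek}.

In 1948 Seifert \cite{Se} found a brake orbit in a potential well homeomorphic to an $n$-ball and conjectured that there are $n$ of them; see Giamb\`o, Giannoni and Piccione \cite{GGP} for this problem. On star-shaped reversible hypersurfaces, Rabinowitz \cite{Ra} obtained one brake orbit in 1987, and Szulkin \cite{Sz} obtained $n$ in 1989 under a pinching condition. For $\Sg\in\Hsc$ with $n\ge2$, Long, Zhang and Zhu \cite{LZZ} proved $\Jb\ge2$ in 2006. In 2009 Liu and Zhang \cite{LZ1} proved $\Jb\ge[\frac n2]+1$, and $\Jb\ge n+\mathfrak A(\Sg)$ when all brake orbits are nondegenerate. They improved the first bound in \cite{ZL} and reached the sharp value $n$ in \cite{LZ2}. Recent Floer-theoretic results of P.~Liu and Xie \cite{LX} reach beyond convexity but assume nondegeneracy.

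We give a new proof of the following results.

\begin{theorem}[\cite{LZ1,LZ2}]\label{thm:1}
Every $\Sg\in\Hsc$ satisfies $\Jb\ge n$. In particular $\Jb\ge[\frac n2]+1$.
\end{theorem}

\begin{theorem}\label{thm:2}
Every $\Sg\in\Hsc$ satisfies $\Jb\ge n+\mathfrak A_0(\Sg)$. In particular, as in \cite{LZ1}, $\Jb\ge n+\mathfrak A(\Sg)$ if all brake orbits are nondegenerate.
\end{theorem}

\begin{corollary}\label{cor}
Let $V\in C^2(\R^n,\R)$ be even, with $V\ge V(0)=0$ and $V''(q)$ positive definite for $q\ne0$, and let $h>0$. Then the bounds of Theorems \ref{thm:1} and \ref{thm:2} hold for the brake orbits of $\ddot q+V'(q)=0$ with energy $h$, counted by their images in $\{V\le h\}$.
\end{corollary}

\subsection{Index inequality and index jump for positive linear systems}

We write $\ip{\cdot}{\cdot}$ for the Hermitian product of $\C^{2n}$, linear in the first variable, and $L$ also for the complexification of $L$. Let $B(t)$, $t\in\R$, be a continuous path of real symmetric positive definite $2n\times2n$ matrices, and let $\gamma$, with $\gamma(0)=I_{2n}$, be the fundamental solution of
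\begin{equation}\label{eq:lin}
\dot z=JB(t)z .
\end{equation}
For $T>0$ and $y,z\in W^{1,2}([0,T],\C^{2n})$ consider the dual action form
\[
Q_T(y,z)=\int_0^T\ip{B^{-1}J\dot y+y}{J\dot z}\,dt,\qquad Q_T(y)=Q_T(y,y),
\]
on the spaces
\[
X_T=\{y\mid y(0),y(T)\in L\}/L,\qquad
Y_T(\theta)=\{y\mid y(T)=e^{i\theta}y(0)\},\quad\theta\in\R .
\]
Since $JL=L^\perp$, adding a constant in $L$ does not change $Q_T$ on the first space. Integration by parts shows that $Q_T$ is Hermitian on both. It is a coercive form plus a compact one, so its Morse index and nullity are finite.

\begin{definition}
We denote by $a(T)$ the Morse index of $Q_T$ on $X_T$, by $b(T)$ the sum of its Morse index and nullity on $X_T$, and by $\Lm_T(\theta)$ its Morse index on $Y_T(\theta)$. We call $B$ \emph{$T$-reversible} if $B(-t)=NB(t)N$ and $B(t+2T)=B(t)$ for all $t$. In that case we put $\lambda=\lim_{\theta\to0^+}\Lm_{2T}(\theta)$.
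\end{definition}

The limit exists by Lemma \ref{lem:basic} below. Note that $b(T)$ is the largest dimension of a subspace of $X_T$ on which $Q_T\le0$.

\begin{theorem}\label{thm:ineq}
Let $B$ be $T$-reversible. Then $\lambda\ge n+b(T)$ in each of the following cases:
\begin{itemize}
\item[\rm(a)] $B$ is $T$-periodic;
\item[\rm(b)] $b(T)=a(T)+1$, and \eqref{eq:lin} has a $2T$-periodic solution $z$ with $\ip{iJz}{z}>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:jump}
If $B$ is $T$-reversible, then
\begin{equation}\label{eq:mean}
\delta:=\lim_{t\to\infty}\frac{a(t)}t=\frac1{2\pi T}\int_0^\pi\Lm_{2T}(\theta)\,d\theta>0 .
\end{equation}
Given $\ve>0$ and finitely many such pairs $(B,T)$, there are infinitely many $d\in\N$ with the following property. For each pair there is $S\in2T\N$ such that $|S-d/\delta|<\ve$ and
\begin{equation}\label{eq:jump}
a(S+T)=d+a(T),\qquad b(S-T)=d-\lambda+b(T).
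\end{equation}
\end{theorem}

\begin{remark}
The following dictionary is not used in the proofs. In the notation of \cite{LZ1}, $a$ and $b$ correspond to $i_{L_0}$ and $i_{L_0}+\nu_{L_0}$, and the conclusion of Theorem \ref{thm:ineq} reads $i_{L_1}+S^+_{\gamma(2T)}(1)-\nu_{L_0}\ge0$. For symmetric orbits, \cite[Lemma 1.2]{LZ1} gives only the lower bound $\frac{1-n}2$, and this is why $[\frac n2]+1$ appears there. The bound $0$ is the key result of \cite{LZ2}, where it is proved for a larger class of paths by a long analysis of normal forms and signatures of symplectic matrices. Here it takes a few lines, because $X_T$ is a subspace of $Y_T(\theta)$. Theorem \ref{thm:jump} is, for positive systems, the common index jump theorem of \cite{LZ1}, which is derived there from that of Long and Zhu \cite{LoZ}. Here it comes from counting the nodes of a Riemann sum.
\end{remark}

\subsection{Outline of the proofs of Theorems \ref{thm:1} and \ref{thm:2}}

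Suppose there are finitely many brake orbits. A minimax argument gives times $t_1<t_2<\cdots$ such that each $t_k$ is a multiple of the half period of a brake orbit whose indices satisfy $a(t_k)<k\le b(t_k)$. Take $d$ from Theorem \ref{thm:jump}. By Theorem \ref{thm:ineq}, a symmetric orbit or a nondegenerate asymmetric pair accounts for at most one of the $n$ times $t_{d-n+1},\dots,t_d$, and any other pair accounts for at most two. Both theorems follow.

This counting scheme, including the doubling of asymmetric orbits, is that of \cite{LZ1}, which builds on \cite{LoZ,LLZ}. The dual form and its behaviour near $\theta=0$ come from Ekeland's theory \cite{Ek}. Lemma \ref{lem:bott} is Bott's argument \cite{Bo}. Lemma \ref{lem:odd} is the odd case of the iteration formula of \cite{LZ1}, proved by a dihedral decomposition as in \cite{HPY}. Comparing Morse indices under different boundary conditions is classical; see \cite{Du} and, for brake orbits of Lagrangian systems, \cite{HWY}. The minimax principle is due to Ekeland and Hofer \cite{EH} and, for brake orbits, to \cite{LZZ}. We reprove it by finite-dimensional approximation. The new point is the use of the inclusion $X_T\subset Y_T(\theta)$, at $\theta$ near $\pi$, to obtain Theorem \ref{thm:ineq}(a). No result of the papers just named is assumed.

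Sections \ref{sec:index} and \ref{sec:bott} contain four lemmas on $Q_T$, from which Theorems \ref{thm:ineq} and \ref{thm:jump} are deduced in Section \ref{sec:proofs}. Section \ref{sec:var} proves the minimax principle, and Section \ref{sec:main} proves the results on brake orbits.

\section{Morse indices under Lagrangian and twisted periodic boundary conditions}\label{sec:index}

Call $\theta$ \emph{regular for $T$} if $e^{i\theta}$ is neither $1$ nor an eigenvalue of $\gamma(T)$. Modulo $2\pi$, only finitely many $\theta$ are not regular.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[\rm(i)] The functions $a$ and $b$ are nondecreasing, and $b(T)-a(T)$ is the dimension of the space of solutions of \eqref{eq:lin} with $z(0),z(T)\in L$.
\item[\rm(ii)] $\Lm_T$ is even and $2\pi$-periodic. If $\theta$ is regular for $T$, then $Q_T$ is nondegenerate on $Y_T(\theta)$ and $\Lm_T$ is constant near $\theta$.
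\item[\rm(iii)] If $\theta$ is regular for $T$, then $b(T)\le\Lm_T(\theta)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $T<T'$, extension by the constant $y(T)$ embeds $X_T$ in $X_{T'}$ and preserves the form. This gives the monotonicity. As $z$ runs over $X_T$, the function $J\dot z$ runs over the orthogonal complement in $L^2$ of the constants in $L$. So $y$ is in the kernel exactly when $B^{-1}J\dot y+y$ is a constant $c\in L$, that is, when $y-c$ solves \eqref{eq:lin}. No nonzero constant solves \eqref{eq:lin}, so the kernel is isomorphic to the stated space of solutions.

(ii) Periodicity is clear, and evenness follows by complex conjugation. If $e^{i\theta}\ne1$, then $y\mapsto\dot y$ is an isomorphism of $Y_T(\theta)$ onto $L^2$, with $y(0)=(e^{i\theta}-1)^{-1}\int_0^T\dot y\,dt$. Hence a kernel element satisfies $B^{-1}J\dot y+y=0$. It solves \eqref{eq:lin}, and so vanishes if $\theta$ is regular. Transported to $L^2$, the form is then given by an invertible operator which depends norm-continuously on $\theta$. Its index is therefore locally constant.

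(iii) Let $y(0),y(T)\in L$. The constant $c=(y(T)-e^{i\theta}y(0))/(e^{i\theta}-1)$ lies in $L$, and $y+c\in Y_T(\theta)$. This identifies $X_T$ with a subspace of $Y_T(\theta)$ and preserves $Q_T$. Thus $Y_T(\theta)$ has a subspace of dimension $b(T)$ on which $Q_T\le0$. Since the nullity on $Y_T(\theta)$ is zero, $b(T)\le\Lm_T(\theta)$.
\end{proof}

\begin{lemma}\label{lem:small}
For all small $\theta>0$ we have $\Lm_T(\theta)\ge n+\Lm_T(0)$. If \eqref{eq:lin} has a solution $z\in Y_T(0)$ with $\ip{iJz}{z}>0$, then $\Lm_T(\theta)\ge n+\Lm_T(0)+1$ for all small $\theta>0$.
\end{lemma}

\begin{proof}
The matrix $iJ$ is Hermitian, with eigenvalues $\pm1$ of multiplicity $n$. Multiplication by $e^{i\ve t}$ maps $Y_T(0)$ onto $Y_T(\ve T)$, and
\begin{gather*}
Q_T(e^{i\ve t}w)=Q_T(w)+\ve D(w)+O(\ve^2\|w\|^2),\\
D(w)=\int_0^T\bigl(2\operatorname{Re}\ip{B^{-1}J\dot w}{iJw}+\ip{iJw}{w}\bigr)\,dt .
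\end{gather*}
Let $w=c+\zeta$, where $c$ is constant and $\zeta\in Y_T(0)$ solves \eqref{eq:lin}. Then $B^{-1}J\dot w=-\zeta$. So $w$ lies in the kernel of $Q_T$ on $Y_T(0)$, and
\[
D(w)=\int_0^T\bigl(\ip{iJc}{c}-\ip{iJ\zeta}{\zeta}\bigr)\,dt .
\]
Let $W_0$ be the space of constants in $\ker(iJ+I_{2n})$, enlarged by $\C z$ under the second hypothesis. It has dimension $n$, respectively $n+1$, and $D$ is negative definite on it. Let $W_-\subset Y_T(0)$ be a negative definite subspace for $Q_T$ of dimension $\Lm_T(0)$.

On the compact unit sphere of $W_-\oplus W_0$ we have $Q_T\le0$, with equality only on $W_0$, where $D<0$. Hence $Q_T(e^{i\ve t}w)<0$ on this sphere for all small $\ve>0$.
\end{proof}

\section{Bott-type formulas}\label{sec:bott}

In this section the elements of $Y_T(\theta)$ are extended to $\R$ by $y(t+T)=e^{i\theta}y(t)$.

\begin{lemma}\label{lem:bott}
Let $B$ be $T$-periodic and $m\in\N$. Then
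\[
Y_{mT}(\theta)=\bigoplus_{l=0}^{m-1}Y_T\Bigl(\frac{\theta+2\pi l}m\Bigr).
\]
The sum is $Q_{mT}$-orthogonal, and $Q_{mT}=mQ_T$ on each summand. In particular
\begin{equation}\label{eq:two}
\Lm_{2T}(\theta)=\Lm_T(\theta/2)+\Lm_T(\pi+\theta/2).
\end{equation}
\end{lemma}

\begin{proof}
The shift $y\mapsto y(\cdot+T)$ on $Y_{mT}(\theta)$ preserves $Q_{mT}$, and its $m$-th power is $e^{i\theta}$. The summands are its eigenspaces, for distinct eigenvalues of modulus one, so they are orthogonal. On each of them the integrand of $Q_{mT}$ is $T$-periodic.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $B$ be $T$-reversible. Then $\Lm_{2T}(0)\ge a(T)$, and for odd $m$
\begin{equation}\label{eq:odd}
a(mT)=a(T)+\sum_{0<l<m/2}\Lm_{2T}(2\pi l/m).
\end{equation}
If all the angles in the sum are regular for $2T$, then \eqref{eq:odd} also holds with $b$ in place of $a$.
\end{lemma}

\begin{proof}
Put $(Ry)(t)=Ny(-t)$. Since $NJ=-JN$, the involution $R$ preserves $Q_{2mT}$ on $Y_{2mT}(0)$. Restriction to $[0,mT]$ identifies its fixed space, modulo the constants in $L$, with $X_{mT}$, and there $Q_{2mT}=2Q_{mT}$. For $m=1$ this gives the first claim.

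By Lemma \ref{lem:bott}, $Y_{2mT}(0)$ is the orthogonal sum of the spaces $Y_{2T}(2\pi l/m)$ with $|l|<m/2$. The map $R$ exchanges the summands $l$ and $-l$. Its fixed space is therefore the orthogonal sum of its fixed space in $Y_{2T}(0)$ and the spaces
\[
\{y+Ry\mid y\in Y_{2T}(2\pi l/m)\},\qquad 0<l<m/2,
\]
on which $Q_{2mT}(y+Ry)=2mQ_{2T}(y)$. Adding the indices gives \eqref{eq:odd}. Regular angles contribute no nullity, which gives the last claim.
\end{proof}

\section{Proof of Theorems \ref{thm:ineq} and \ref{thm:jump}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Let $\theta>0$ be small. In case (a), Lemma \ref{lem:small} gives $\Lm_T(\theta/2)\ge n$, and Lemma \ref{lem:basic}(iii) gives $\Lm_T(\pi+\theta/2)\ge b(T)$. By \eqref{eq:two} their sum is $\lambda$. In case (b), Lemmas \ref{lem:small} and \ref{lem:odd} give $\lambda\ge n+\Lm_{2T}(0)+1\ge n+a(T)+1=n+b(T)$.
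\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jump}]
For each pair $(B,T)$ choose $0=\alpha_0<\alpha_1<\dots<\alpha_r=1$ so that each interval $I_s=(\pi\alpha_{s-1},\pi\alpha_s)$ consists of angles regular for $2T$. Then $\Lm_{2T}$ has a constant value $\lambda_s\ge0$ on $I_s$, and $\lambda_1=\lambda\ge n$ by Lemma \ref{lem:small}. Hence
\[
\Delta:=\frac1\pi\int_0^\pi\Lm_{2T}\,d\theta=\sum_{s=1}^r\lambda_s(\alpha_s-\alpha_{s-1})>0 .
\]
The sum in \eqref{eq:odd} is a Riemann sum, so $a(mT)/m\to\Delta/2$ along odd $m$. As $a$ is monotone, \eqref{eq:mean} follows, with $\delta=\Delta/(2T)$.

Choose $\eta>0$ so that $4\eta<\alpha_1$, $2\eta\sum_s\lambda_s<1$ and $2T\eta<\ve$ for all the pairs. By Dirichlet's theorem on simultaneous approximation there are infinitely many $d\in\N$ for which all the numbers $d\alpha_s/\Delta$, for all the pairs, are at distance less than $\eta$ from integers $k_s$. Take such a $d$, large enough that $k:=k_r\ge1$ for every pair, and put $S=2kT$. Then $k_0=0$ and $|k-d/\Delta|<\eta$, so
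\[
|S-d/\delta|<\ve,\qquad |k\alpha_s-k_s|<2\eta<\alpha_1/2 .
\]
The integer $\sum_s\lambda_s(k_s-k_{s-1})$ differs from $d$ by less than $2\eta\sum_s\lambda_s<1$, so it equals $d$.

Now count the nodes $2\pi l/m$, $l\ge1$, for $m=2k\pm1$. Such a node is less than $\pi\alpha_s$ exactly when $l<k\alpha_s\pm\alpha_s/2$. For $s\ge1$ we have $\alpha_1\le\alpha_s\le1$, and hence
\[
k_s-1<k\alpha_s-\frac{\alpha_s}2<k_s<k\alpha_s+\frac{\alpha_s}2<k_s+1 .
\]
So no node equals $\pi\alpha_s$. The number of nodes below $\pi\alpha_s$ is $k_s$ for $m=2k+1$, and $k_s-1$ for $m=2k-1$. Thus $I_s$ contains $k_s-k_{s-1}$ nodes, except that $I_1$ contains one fewer when $m=2k-1$. The sum in \eqref{eq:odd} is therefore $d$ for $m=2k+1$ and $d-\lambda$ for $m=2k-1$. Lemma \ref{lem:odd} now gives \eqref{eq:jump}.
\end{proof}

\section{The variational principle}\label{sec:var}

Fix $\Sg\in\Hsc$. A \emph{chord} is a pair $(x,t)$, where $t>0$ and $x:\R\to\Sg$ solves $\dot x=JH'(x)$ with $x(0),x(t)\in L$. By uniqueness of solutions, $x(-s)=Nx(s)$ and $x(t-s)=Nx(t+s)$, so $x$ is a brake orbit of period $2t$. Conversely, let $x$ be a brake orbit with minimal period $2T$. Then $x(s)\in L$ if and only if $x(s)=x(-s)$, so
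\begin{equation}\label{eq:times}
x(s)\in L\iff s\in T\Z .
\end{equation}
Hence $x$ and $x(\cdot+T)$ are the only brake orbits with image $x(\R)$. We write $a_x,b_x$ for the indices of $B_x(s)=H''(x(s))$.

\begin{proposition}\label{prop:var}
If $\Jb<\infty$, there are chords $(x_k,t_k)$, $k\in\N$, such that
\[
t_1<t_2<\cdots,\qquad a_{x_k}(t_k)<k\le b_{x_k}(t_k).
\]
\end{proposition}

\begin{proof}
\emph{Step 1. The functional.}
Let $G$ be the Legendre transform of $H$. It is even, $2$-homogeneous, and $C^2$ away from $0$. We have $G'=(H')^{-1}$, $G''(H'(x))=H''(x)^{-1}$, and $\kappa\le G''\le\kappa^{-1}$ for some $\kappa>0$. In particular $G'$ is Lipschitz and strongly monotone.

The real Hilbert space $L^2([0,1],\R^{2n})$, with product $(\cdot,\cdot)$, is the orthogonal sum of the modes $\{e^{j\pi sJ}\xi\mid\xi\in L\}$, $j\in\Z$. Let $E$ be the closed sum of the modes with $j\ne0$, and $E_m$ the sum of those with $0<|j|\le m$. Let $\Pi$ and $\Pi_m$ be the orthogonal projections onto them. Let $K$ be the compact self-adjoint operator on $E$ which multiplies the $j$-th mode by $1/(j\pi)$. Then $y=Ku$ satisfies $-J\dot y=u$ and $y(0),y(1)\in L$. On $E\setminus\{0\}$ put
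\[
\Psi(u)=\int_0^1G(u)\,ds,\qquad f(u)=-\frac{(Ku,u)}{2\Psi(u)} .
\]
The function $f$ is bounded and is constant on punctured lines through $0$. At a point where $f(u)=-1/t<0$, its gradient is
\[
\nabla f(u)=\frac{\Pi G'(u)-tKu}{t\Psi(u)} .
\]
If this vanishes, then $w=G'(u)$ differs from $tKu$ by a constant in $L$. So $\dot w=tJH'(w)$ and $w(0),w(1)\in L$. After multiplying $u$ by a positive constant, we get
\begin{equation}\label{eq:crit}
u(s)=H'(x(ts))\quad\text{for a chord }(x,t).
\end{equation}
Therefore each negative level of $f$ contains only finitely many critical lines.

A nonzero $u\in E_m$ is real analytic and so has finitely many zeros. By dominated convergence, $f$ is a $C^2$ function on $E_m\setminus\{0\}$, and hence on the projective space $P_m$ of $E_m$. At a critical point $u$ of $f|_{E_m}$ with value $-1/t<0$, the Hessian is a positive multiple of the restriction to $E_m$ of
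\[
F_u(v)=(G''(u)v,v)-t(Kv,v),
\]
and $u$ lies in its kernel. If instead $u$ is given by \eqref{eq:crit}, then $v\mapsto y=(Kv)(\cdot/t)$ identifies $E$ with the real part of $X_t$, and $F_u(v)=tQ_t(y)$ for $B=B_x$. In that case $F_u$ has index $a_x(t)$ on $E$, and index plus nullity $b_x(t)$.

\medskip\noindent
\emph{Step 2. Compactness.}
\emph{Let $m\to\infty$ along a sequence, and let $u_m\in E_m$ be unit vectors with $f(u_m)\to-1/t<0$ and $\Pi_m\nabla f(u_m)\to0$. Then a subsequence converges in $L^2$ to a critical point of $f$.}

Indeed, we may assume that $u_m\rightharpoonup u$. Since $K$ is compact, $\Pi_mG'(u_m)\to tKu$ strongly. Hence
\[
\kappa\|u_m-\Pi_mu\|^2\le\bigl(\Pi_mG'(u_m)-G'(\Pi_mu),\,u_m-\Pi_mu\bigr)\to0,
\]
because the first factor converges strongly and the second tends weakly to $0$. So $u_m\to u$ and $\Pi G'(u)=tKu$.

\medskip\noindent
\emph{Step 3. Minimax values.}
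Let $\chi$ generate $H^1(P_m;\Z/2)$. For $m\ge k$ put
\[
c_{k,m}=\inf\bigl\{c\mid\chi^{k-1}\text{ restricts nontrivially to }\{f<c\}\cap P_m\bigr\}.
\]
These numbers are nondecreasing in $k$ and nonincreasing in $m$. They are negative, because $f<0$ on the sum of the modes $1\le j\le k$, whose dimension is at least $k$. So $c_k=\lim_mc_{k,m}$ exists and is negative. Put $t_k=-1/c_k$.

For a Morse function on $P_m$ with distinct critical values, the analogous infimum is the value of a critical point of index $k-1$. This is because a class of degree $k-1$ can become nonzero only when a $(k-1)$-cell is attached. The infimum depends continuously on the function in the supremum norm. Approximate $f$ by such functions in $C^2(P_m)$ and pass to the limit. We obtain a unit critical point $u_m$ of $f|_{E_m}$, with value $c_{k,m}$, whose Hessian on $P_m$ has index at most $k-1$ and index plus nullity at least $k-1$. Adding the null direction $u_m$, we find:
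\begin{itemize}
\item[($*$)] $F_{u_m}$ is negative definite on no $k$-dimensional subspace of $E_m$, and $F_{u_m}\le0$ on some $k$-dimensional subspace $V_m\subset E_m$.
\end{itemize}

\noindent
\emph{Step 4. The index bounds.}
By Step 2, a subsequence of $u_m$ converges in $L^2$ and almost everywhere to a critical point $u$ with value $c_k$. Let $(x_k,t_k)$ be its chord. By \eqref{eq:crit}, $u$ has no zeros. So the matrices $C_m=G''(u_m)$ converge boundedly and almost everywhere to $C=G''(u)$.

If $F_u$ were negative definite on a $k$-dimensional space $V\subset E$, then by dominated convergence $F_{u_m}$ would be negative definite on the $k$-dimensional space $\Pi_mV$ for large $m$. This contradicts ($*$). So $a_{x_k}(t_k)<k$.

Suppose that $b_{x_k}(t_k)<k$. Then $F_u$ is positive definite on a closed subspace $W\subset E$ of codimension less than $k$. Choose unit vectors $v_m\in V_m\cap W$. We may assume that $v_m\rightharpoonup v\in W$. Then
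\[
\kappa\le(C_mv_m,v_m)\le -c_{k,m}^{-1}(Kv_m,v_m)\to t_k(Kv,v),
\]
so $v\ne0$. Also $C_m^{1/2}v_m\rightharpoonup C^{1/2}v$, which gives $(Cv,v)\le t_k(Kv,v)$. Thus $F_u(v)\le0$, a contradiction. So $k\le b_{x_k}(t_k)$.

\medskip\noindent
\emph{Step 5. The times are distinct.}
Suppose that $c_k=c_{k+1}=c$. Choose a bounded linear functional $\ell$ on $E$ which vanishes on none of the finitely many critical lines at level $c$. Put $U_m=\{\ell\ne0\}\subset P_m$. This is an affine space or is empty, so $\chi$ vanishes on it. Let $\phi_m$ be the time-one map of the negative gradient flow of $f$ on $P_m$, for the metric induced by the unit sphere. We claim that for some $\ve>0$ and all large $m$
\begin{equation}\label{eq:def}
\phi_m(\{f<c+\ve\})\subset\{f<c-\ve\}\cup U_m .
\end{equation}
If not, then along sequences $\ve\to0$ and $m\to\infty$ there are flow lines, defined on $[0,1]$, which stay in $\{|f-c|\le\ve\}$ and end in $\ker\ell$. On each of them $\int_0^1\|\Pi_m\nabla f\|^2\le2\ve$. So each has length at most $\sqrt{2\ve}$ and contains a point where $\|\Pi_m\nabla f\|\le\sqrt{2\ve}$. By Step 2 these points accumulate at a critical line of level $c$ contained in $\ker\ell$, contrary to the choice of $\ell$.

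Since $c-\ve<c_{k,m}$, the class $\chi^{k-1}$ vanishes on $\{f<c-\ve\}$. So the cup product $\chi^k$ vanishes on the union of the two open sets in \eqref{eq:def}. As $\phi_m$ is homotopic to the identity, $\chi^k$ vanishes on $\{f<c+\ve\}$. Hence $c_{k+1,m}\ge c+\ve$ for all large $m$, which is impossible. Thus $c_k<c_{k+1}$ and $t_k<t_{k+1}$.
\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:main}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
It suffices to prove the first inequality of Theorem \ref{thm:2} when $\Jb<\infty$. For a brake orbit $x$ with minimal period $2T$, call $\{\pm x,\pm x(\cdot+T)\}$ its \emph{family}. Let there be $n_0$ symmetric families, $n_1=\mathfrak A_0(\Sg)$ nondegenerate asymmetric families, and $n_2$ other families. Then
\[
\Jb=n_0+2n_1+2n_2 .
\]

\noindent
\emph{Step 1. The hypotheses of Theorem \ref{thm:ineq}.}
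The path $B_x$ is both $T$-reversible and $2T$-reversible, and the pair $(B_x,2T)$ always satisfies (a).

If $x$ is symmetric, then $-x(0)=x(T)$ by \eqref{eq:times}, so $x(t+T)=-x(t)$. Since $H''$ is even, the pair $(B_x,T)$ satisfies (a).

Let $x$ be nondegenerate. Both $x$ and $\dot x$ are $2T$-periodic solutions of \eqref{eq:lin} with $B=B_x$, the first because $H''(x)x=H'(x)$. For $z=x+i\dot x$ we have
\[
\ip{iJz}{z}=2\ip{Jx}{\dot x}=2\ip{x}{H'(x)}=4>0 .
\]
Here $x(0)\in L$ and $0\ne\dot x(0)\in L^\perp$. By nondegeneracy, $x$ and $\dot x$ span all $2T$-periodic solutions. A solution with values in $L$ at $0$ and $T$ is $2T$-periodic by reflection, and so it is a multiple of $x$. By Lemma \ref{lem:basic}(i), $b_x(T)=a_x(T)+1$. So the pair $(B_x,T)$ satisfies (b).

\medskip\noindent
\emph{Step 2. The index jump.}
Apply Theorem \ref{thm:jump} to the pairs $(B_x,T)$ and $(B_x,2T)$ for all brake orbits $x$, with $\ve$ smaller than every $T$, and take $d\ge n$.

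All the pairs coming from one family have the same $\delta$. Indeed, the limit in \eqref{eq:mean} depends only on $B_x=B_{-x}$, and the integral is unchanged by a time translation of $B_x$. Their numbers $S$ lie in $2T\N$ and differ by less than $2T$, so they coincide. Thus each family has a single number $S$. By \eqref{eq:jump} and Theorem \ref{thm:ineq}, every member $x$ of the family satisfies
\begin{gather}
a_x(S+T)\ge d,\qquad b_x(S-2T)\le d-n,\label{eq:w1}\\
b_x(S-T)\le d-n\quad\text{if $x$ is symmetric or nondegenerate.}\label{eq:w2}
\end{gather}

\noindent
\emph{Step 3. The count.}
Let $d-n<k\le d$. Let $(x_k,t_k)$ be the chord from Proposition \ref{prop:var}, and let $S$ and $T$ belong to the family of $x_k$. Then $t_k\in T\N$ and
\[
a_{x_k}(t_k)<d,\qquad b_{x_k}(t_k)>d-n .
\]
Since $a_{x_k}$ and $b_{x_k}$ are nondecreasing, \eqref{eq:w1} gives $t_k\in\{S-T,S\}$. If $x_k$ is symmetric or nondegenerate, \eqref{eq:w2} gives $t_k=S$. The $n$ times $t_{d-n+1},\dots,t_d$ are distinct, so $n\le n_0+n_1+2n_2$. Therefore
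\[
\Jb=n_0+2n_1+2n_2\ge n+n_1=n+\mathfrak A_0(\Sg).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\Sg=\{\frac12|p|^2+V(q)=h\}$. A brake orbit $(p,q)$ on $\Sg$ is determined by $q(\R)$, because $q(\R)$ meets $\{V=h\}$ exactly at the points where $p=0$. So it is enough to count brake orbits on $\Sg$. If $V''(0)$ is positive definite, then $\Sg\in\Hsc$ and we are done.

Otherwise the curvature of $\Sg$ vanishes along $q=0$, and we change coordinates. Put $\psi(q)=(1-\ve|q|^2)q$. For small $\ve>0$, the map $(p,q)\mapsto(\psi'(q)^{-1}p,\psi(q))$ is a symplectic embedding of a fixed large ball, and it commutes with $N$ and $-I_{2n}$. So it preserves brake orbits, their symmetry and their Floquet multipliers. It pulls the Hamiltonian back to
\[
\tfrac12|p|^2+\ve\bigl(|p|^2|q|^2+2\ip{p}{q}^2\bigr)+V(\psi(q))+O(\ve^2),
\]
where the error is measured in $C^2$. Since $V''\ge0$ and $V'(q)=O(|q|)$, the Hessian of $V\circ\psi$ is at least $-C\ve|q|^2$.

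Consider the new energy level. Where $|q|\le\rho$, with $\rho$ and $\ve$ small, we have $|p|^2\ge h$. There the Hessian of the new Hamiltonian, evaluated on a vector $(\xi,\eta)$, is at least
\[
(1-C\ve)|\xi|^2-C\ve|\xi||\eta|+\ve(2h-C\rho^2-C\ve)|\eta|^2 .
\]
This is positive definite if first $\rho$ and then $\ve$ is chosen small. Where $|q|\ge\rho$, the Hessian is positive definite for small $\ve$ by continuity. The new level is thus an embedded sphere with positive definite second fundamental form. It bounds a convex body, and so belongs to $\Hsc$.
\end{proof}

\end{document}
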